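\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{The Brownian limit of one-dimensional differential equations with fractional noise and measure drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit, as $H\to1/2$, of the equation $dX_t=b(X_t)dt+dB_t$, where $b$ is an arbitrary finite signed measure and $B$ is a fractional Brownian motion with Hurst parameter $H$. For $b=a\delta_0$, every skew fractional Brownian motion converges as $H\uparrow1/2$ to the skew Brownian motion with parameter $a/\sqrt{1+a^2}$. This is neither the value $a$ of the Harrison--Shepp equation nor the value $\tanh a$ obtained by smoothing the drift. For general $b$, the limit solves Le Gall's local time equation, with the continuous part of $b$ unchanged and each atom renormalised by the same formula.

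We also find the full crossover. If $b$ is smoothed at scale $\eta$ and $\eta^{1/H-2}\to\lambda\in(0,\infty)$, an atom $a$ becomes $\sinh(\lambda a)/\sqrt{\lambda^2+\sinh^2(\lambda a)}$. For a Dirac drift and $\lambda=\infty$, the limit is reflected. The proofs rest on local time bounds which hold uniformly up to the critical Hurst parameter, with no smallness assumption, and on a law of large numbers across scales for the memory of the noise.
\end{abstract}

\section{Introduction}

Consider the scalar equation
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+dB_t,\qquad X_0=x_0,
\end{equation}
in which $b$ is a finite signed measure and $B$ is a fractional Brownian motion (fBm) with Hurst parameter $H$. The basic example is $b=a\delta_0$. Observing the solution on the time scale $v$ multiplies $a$ by $v^{1-2H}$. The drift is therefore subcritical for $H<1/2$, critical for $H=1/2$ and supercritical for $H>1/2$. The first two cases have separate theories, and our aim is to find how they are joined.

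The Brownian theory is classical. Harrison and Shepp \cite{HS} showed that $X_t=x_0+W_t+\beta L^0_t(X)$, where $L$ is the symmetric local time, can be solved exactly when $|\beta|\leqslant1$. The solution is the skew Brownian motion, which is reflected when $|\beta|=1$. Le Gall \cite{LG} treated finite measures whose atoms have modulus less than one; see also Bass and Chen \cite{BC}. Smooth approximations of $a\delta_0$ lead to $\beta=\tanh a$, see \cite{Por,LG}.

For fractional noise, skew fBm was constructed by Catellier and Gubinelli \cite{CG} for $H<1/4$, and by Ba\~nos et al.\ \cite{BOPP} for smaller $H$. Anzeletti, Richard and Tanr\'e \cite{ART}, whose paper is our starting point, set out to close the gap between these results and the Brownian theory. For nonnegative finite measures they obtained weak solutions when $H<\sqrt2-1$ and strong well-posedness when $H\leqslant1/4$. Butkovsky, L\^e and Mytnik \cite{BLM} then proved weak existence for all finite signed measures and all $H<1/2$, with strong uniqueness for $H<(\sqrt{13}-3)/2$. The weak uniqueness theorem of Butkovsky and Mytnik \cite{BM} covers measures when $H<1/3$. For integrable drifts, see also \cite{BLMat}.

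The two theories do not match. For each $H<1/2$ every real $a$ is allowed, and smooth approximations of $a\delta_0$ lead to the equation with the same $a$. At $H=1/2$ both statements are false. Continuity in $H$ is known for regular coefficients, see Richard and Talay \cite{RT} and Kwossek, Neuenkirch and Pr\"omel \cite{KNP}. For measures, the sewing estimates involve the series $\sum_j2^{-j(1-2H)}$ and degenerate as $H\uparrow1/2$. To our knowledge, the limit has not been identified for any drift with an atom. In the physics literature, expansions around $H=1/2$ were developed for absorbed fBm by Wiese, Majumdar and Rosso \cite{WMR}.

Our first main result, Theorem~\ref{thm:main}, identifies the limit for every finite signed measure and every choice of weak solutions. As $H\uparrow1/2$, each atom undergoes the renormalisation
\begin{equation}\label{eq:intro}
a\longmapsto\frac{a}{\sqrt{1+a^2}}.
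\end{equation}
This is a bijection from $\R$ onto $(-1,1)$. Thus the measures allowed in the fractional theory correspond exactly to those of Le Gall's theory, and reflection corresponds to $a=\pm\infty$. The theorem also covers the joint limit in which $H\to1/2$, from either side, while a smoothing of the drift is removed. The limits form an explicit one-parameter family, which contains \eqref{eq:intro} and $\tanh a$.

Here is the mechanism behind \eqref{eq:intro}. When $H$ is close to $1/2$, the memory of the noise has size $|1-2H|$ on each dyadic scale. However, about $|1-2H|^{-1}$ scales contribute. Index them by $\theta=v^{1-2H}\in(0,1)$, and let $S(\theta)$ be the ratio of the occupation density of $X$ near $0$, measured at scale $v$, to its actual local time at $0$. A Tanaka formula gives $dS/d\theta=az$, where $z$ is a normalised average of the recent noise at scale $v$. At the times when $X$ visits $0$, the variable $z$ is biased, because $X$ arrives more often from one side. We show that it can be replaced by $a\theta/S$. Hence
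\begin{equation}\label{eq:conserved}
S(\theta)^2-a^2\theta^2\quad\text{does not depend on the scale.}
\end{equation}
Starting from $S(0)=1$, the skewness seen at scale one is $a/S(1)=a/\sqrt{1+a^2}$.

To make this rigorous, we represent the memory by Ornstein--Uhlenbeck processes, as in Carmona and Coutin \cite{CC}. We use conditional expectations with a frozen drift, in the spirit of Viens and Zhang \cite{VZ}, and exploit the finite variation of the drift, as in \cite{ART,BLM}. Two further steps are needed. The first is a bound on local times which is uniform in $H$ for measures of arbitrary mass (Proposition~\ref{prop:apriori}). The second is a pair of moment identities which force $S$ to be asymptotically deterministic (Proposition~\ref{prop:lln}).

Our second main result, Theorem~\ref{thm:reflect}, treats the remaining regime for the Dirac drift, where the limit is reflected. Together, the two theorems describe all the limits of smoothed skew fBm as $H\to1/2$ and the smoothing scale tends to zero.

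\paragraph{Structure of the paper.}
Section~\ref{sec:main} contains the definitions and results. The Tanaka formula is derived in Section~\ref{sec:tanaka} and the a priori estimates in Section~\ref{sec:apriori}. An atom is analysed in Section~\ref{sec:atom}. Theorems~\ref{thm:main} and~\ref{thm:reflect} are proven in Sections~\ref{sec:limit} and~\ref{sec:reflect}. Kernel estimates and some properties of fBm are collected in Appendices~\ref{app:kernel} and~\ref{app:fbm}.

\subsection{Notations and definitions}

We fix $T>0$, $x_0\in\R$ and a smooth probability density $\varrho$ supported in $[-1,1]$, and set $\varrho_\eta=\eta^{-1}\varrho(\cdot/\eta)$. The centred Gaussian density of variance $t$ is $p_t$. We write $f_{s,t}=f_t-f_s$, and $\osc(f;s,t)$ for the oscillation of $f$ on $[s,t]$. Filtrations satisfy the usual conditions, and $\EE^s=\EE[\,\cdot\mid\cF_s]$.

The fBm is normalised by $\EE B_t^2=t^{2H}$. As in \cite{ART,BLM}, it is an $\mathbb F$-fBm if the Brownian motion in its canonical Volterra representation, which generates the same filtration as $B$, is an $\mathbb F$-Brownian motion.

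We use Khasminskii's lemma in the following form. If $A$ is continuous, adapted and nondecreasing, and $\EE^rA_{r,t}\leqslant c$ for all $r\in[s,t]$, then $\EE^s[A_{s,t}^k]\leqslant k!\,c^k$ for all integers $k\geqslant1$.

\section{Main results}\label{sec:main}

\subsection{Definitions of solution}

We treat the singular and the smoothed equations together.

\begin{definition}\label{def:sol}
Let $b$ be a finite signed measure. Let either $\eta>0$ and $H\in(0,1)$, or $\eta=0$ and $H<1/2$. A \emph{solution with parameters $(H,\eta)$} is a pair $(X,B)$, where $B$ is an $\mathbb F$-fBm, $X$ is continuous and $\mathbb F$-adapted, and
\begin{equation}\label{eq:sol}
X_t=x_0+K_t+B_t,\qquad K_t=\int_\R A^y_t\,b(dy),\qquad t\in[0,T].
\end{equation}
Here $A^y_t=\int_0^t\varrho_\eta(X_s-y)\,ds$ if $\eta>0$. If $\eta=0$, then $A$ is a jointly continuous occupation density of $X$.
\end{definition}

For $\eta>0$, this is \eqref{eq:sde} with the smooth drift $b*\varrho_\eta$. For $\eta=0$, it is proven in \cite{BLM} that solutions exist for every $H<1/2$. It is also proven there that they are exactly the weak solutions in the approximation sense of \cite{ART} for which $X-B$ has finite variation. This last condition is automatic when $b$ has a constant sign. A solution with $\eta=0$ and $b=a\delta_0$ is called an \emph{$a$-skew fBm}.

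The limits will solve
\begin{equation}\label{eq:LG}
X_t=x_0+W_t+\int_\R L^y_t(X)\,\nu(dy),
\end{equation}
where $W$ is a Brownian motion and $L^y(X)$ is the symmetric semimartingale local time. By Le Gall's theorem \cite{LG}, if $\nu$ is a finite signed measure and $|\nu(\{y\})|<1$ for all $y$, then \eqref{eq:LG} has a pathwise unique strong solution. In particular, the law of $(X,W)$ is unique.

\subsection{Convergence results}

For $a\in\R$, define
\[
\Phi_0(a)=\frac a{\sqrt{1+a^2}},\qquad
\Phi_\lambda(a)=\frac{\sinh(\lambda a)}{\sqrt{\lambda^2+\sinh^2(\lambda a)}}\quad(0<\lambda<\infty).
\]
Let $b^c$ be the non-atomic part of $b$, and set
\[
\nu_\lambda=b^c+\sum_{y}\Phi_\lambda\big(b(\{y\})\big)\,\delta_y .
\]
This measure satisfies the assumptions of Le Gall's theorem.

\begin{theorem}\label{thm:main}
Let $b$ be a finite signed measure. Let $(X^n,B^n)$ be any solutions with parameters $(H_n,\eta_n)$, where $H_n\neq1/2$, $H_n\to1/2$ and $\eta_n\to0$. Assume that
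\[
\lambda_n:=\eta_n^{1/H_n-2}\longrightarrow\lambda\in[0,\infty).
\]
Then $(X^n,B^n)$ converges in law in $\mathcal C([0,T];\R^2)$ to $(X,W)$, where $X$ solves \eqref{eq:LG} with $\nu=\nu_\lambda$.
\end{theorem}

The choice $\eta_n=0$ gives the limit of the singular equation itself.

\begin{corollary}\label{cor:main}
As $H\uparrow1/2$, any solutions of \eqref{eq:sol} with $\eta=0$ converge in law to the solution of \eqref{eq:LG} with $\nu=\nu_0$. In particular, for every $a\in\R$, the $a$-skew fBm converges to the skew Brownian motion with parameter $a/\sqrt{1+a^2}$. If $x_0=0$ and $t>0$, then
\[
\lim_{H\uparrow1/2}\PP(X_t>0)=\frac12\Big(1+\frac a{\sqrt{1+a^2}}\Big).
\]
\end{corollary}

As $\lambda\to\infty$, $\Phi_\lambda(a)$ tends to $\sgn(a)$. The next theorem shows that this value is attained. By symmetry we take $a>0$.

\begin{theorem}\label{thm:reflect}
Let $b=a\delta_0$ with $a>0$. Assume that $H_n\to H_\infty\in[1/2,1)$, $\eta_n\to0$ and $\lambda_n\to\infty$. Then $(X^n,B^n)$ converges in law to $(X,B)$, where $B$ is an fBm with parameter $H_\infty$ and $X$ is reflected from the time $\tau=\inf\{t:x_0+B_t\geqslant0\}$ on:
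\[
X_t=x_0+B_t+\mathbf 1_{\{t\geqslant\tau\}}\sup_{\tau\leqslant s\leqslant t}(x_0+B_s)^-.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item We have $\Phi_1(a)=\tanh a$. For $a>0$, the function $\lambda\mapsto\Phi_\lambda(a)$ increases strictly from $a/\sqrt{1+a^2}$ to $1$. So the classical value $\tanh a$ appears only when $(1-2H)\log\eta\to0$.
\item If $b$ has no atoms, then $\nu_\lambda=b$ for every finite $\lambda$. The equation is then continuous at $H=1/2$, even when $b$ is singular.
\item The map $b\mapsto\nu_0$ is a bijection from the finite signed measures onto the measures in Le Gall's theorem.
\item Uniqueness for fixed $H<1/2$ is neither used nor proven here. We treat $\lambda=\infty$ only for a single atom, and we give no rate of convergence.
\end{itemize}
\end{remark}

\subsection{Organisation of the proofs}\label{sec:orga}

Theorem~\ref{thm:main} is proven by showing that, for each $y$, the process $A^y$ converges to an explicit multiple of $L^y(X)$. The Tanaka formula of Lemma~\ref{lem:tanaka} is used three times: to bound $A^y$, to compute the bias of the memory at an atom, and to identify the limit. The proof of Theorem~\ref{thm:reflect} is independent of these steps.

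In Sections~\ref{sec:tanaka}--\ref{sec:limit} and Appendix~\ref{app:kernel}, we work under the assumptions of Theorem~\ref{thm:main}. We usually omit the index $n$, and all limits are as $n\to\infty$. Set
\[
\ep=\tfrac12-H,\qquad u_*=\eta^{1/H},\qquad \ell(u)=u^H\vee\eta,\qquad \omega(v)=1+|\ep\log v|.
\]
Then $\lambda_n=u_*^{2\ep}$ and $\omega(vw)\leqslant\omega(v)\omega(w)$. We assume that $|\ep|\leqslant1/100$ and $\eta<1$. Constants $C$ never depend on $n$.

\section{A Tanaka formula with memory}\label{sec:tanaka}

\subsection{Memory and localisation}

By Lemma~\ref{lem:twosided}, we may assume that
\begin{equation}\label{eq:mvn}
B_t=c_H\int_{-\infty}^t\big[(t-r)^{-\ep}-(-r)^{-\ep}\mathbf 1_{r<0}\big]\,dW_r,\qquad t\geqslant0.
\end{equation}
Here $W$ is a two-sided Brownian motion, its negative-time part is $\cF_0$-measurable, its positive-time part is an $\mathbb F$-Brownian motion, and $c_H\to1$. In particular $B-W\to0$ in probability, uniformly on $[0,T]$. For $v>0$, introduce the stationary Ornstein--Uhlenbeck process
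\begin{equation}\label{eq:z}
z_t(v)=-\frac1{\sqrt{2v}}\int_{-\infty}^te^{-(t-r)/v}dW_r=-\frac1{\sqrt{2v}}\int_0^\infty W_{t-vw,t}\,e^{-w}dw.
\end{equation}
Given $\cF_t$, the increment $B_{t,t+u}$ is Gaussian with variance $\sigma^2(u)=c_H^2u^{2H}/(2H)$ and mean
\begin{equation}\label{eq:m}
m_t(u)=\frac{\sqrt2\,c_H\,\ep}{\Gamma(1+\ep)}\int_0^\infty v^H(1-e^{-u/v})\,z_t(v)\,\frac{dv}v .
\end{equation}
This follows from the stochastic Fubini theorem and the identity
\[
w^{-\ep}-(w+u)^{-\ep}=\frac{\ep}{\Gamma(1+\ep)}\int_0^\infty v^{-\ep}(1-e^{-u/v})e^{-w/v}\frac{dv}v,
\]
which holds for both signs of $\ep$.

Let $V_t=\int A^y_t\,|b|(dy)$, which dominates the variation of $K$. Choose constants $N_n$ with $\PP(V_T\geqslant N_n)\to0$, and define the stopping time
\[
\zeta=T\wedge\inf\{t:V_t\geqslant N_n\}\wedge\inf\big\{t\geqslant0:|z_t(v)|>|\ep|^{-3/4}\omega(v)\text{ for some }v>0\big\}.
\]
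By \eqref{eq:z}, L\'evy's modulus of continuity and the law of the iterated logarithm, the variable
\[
\sup_{t\leqslant T,\ v>0}|z_t(v)|\,(1+|\log v|)^{-1/2}
\]
is finite, and its law does not depend on $n$. Since $\omega(v)\geqslant|\ep|^{1/2}(1+|\log v|)^{1/2}$, we get $\PP(\zeta<T)\to0$.

\emph{From now on $A^y$, $K$ and $V$ are stopped at $\zeta$, and $X_t=x_0+K_t+B_t$ for all $t\geqslant0$.} It suffices to prove Theorem~\ref{thm:main} for this process. The measure $dA^y_t$ is carried by $\{t\leqslant\zeta:|X_t-y|\leqslant\eta\}$. Statements about times $t\leqslant\zeta$ are understood on $\{\zeta>0\}$. For such times, \eqref{eq:m} gives
\begin{equation}\label{eq:mbound}
|z_t(v)|\leqslant|\ep|^{-3/4}\omega(v),\qquad |m_t(u)|\leqslant C|\ep|^{1/4}\omega(u)\,u^H .
\end{equation}

\subsection{Potentials}

Let $\tilde g$ be a fixed smooth probability density supported in $[-1,1]$, and let $g=\eta^{-1}\tilde g(\cdot/\eta)$. If $\eta=0$, we take $g=\delta_0$, and $g(X_t-y)dt$ stands for $dA^y_t$. Set
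\[
g_u=p_{\sigma^2(u)}*g,\qquad U^h_t(x)=\int_0^\infty e^{-u/h}g_u\big(x+m_t(u)\big)\,du .
\]
The contribution of each scale to the memory will be measured by
\[
\pi_h(dv)=|\ep|\,v^{2\ep}\chi_h(v)\frac{dv}v,\qquad \chi_h(v)=\min\Big(1,\frac v{u_*},\frac hv\Big)^{1/4},
\]
with $v/0=\infty$. The following estimates are proven in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
Let $h\in(0,1]$ with $h\geqslant u_*$, and let $0\leqslant k\leqslant3$.
\begin{enumerate}
\item[(a)] We have $\pi_h((0,\infty))\leqslant Ch^{2\ep}$, $\int\omega^2d\pi_h\leqslant C$ and $v^{2\ep}\omega(v)\chi_h(v)\leqslant C\chi_h(v)^{1/2}$. In particular $h^{2\ep}\omega(h)\leqslant C$. Moreover, $r\leqslant C\ell(r)^2$ for $r\leqslant1$.
\item[(b)] $|g_u^{(k)}(x)|\leqslant C\ell(u)^{-k-1}e^{-|x|/\ell(u)}$ and $|g_u'(x)|\leqslant C(|x|+\eta)\ell(u)^{-3}e^{-|x|/\ell(u)}$.
\item[(c)] $\int_0^\infty e^{-u/h}\ell(u)^{-3}(1-e^{-u/v})\,du\leqslant Cv^{1-3H}\chi_h(v)$.
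\item[(d)] $0\leqslant U^h_t\leqslant Ch^{1-H}$ and $|\partial_xU^h_t|\leqslant Ch^{2\ep}+C\int|z_t(v)|\,\pi_h(dv)$.
\item[(e)] If $|x|\geqslant d>0$ and $t\leqslant\zeta$, then $|g_u^{(k)}(x+m_t(u))|\leqslant C_d$ for all $u>0$.
\end{enumerate}
\end{lemma}

We also need potentials weighted by the memory. Fix $v_1,v_2>0$ and write $z_i=z_t(v_i)$. The conditional covariance of $B_{t,t+u}$ and $z_{t+u}(v_i)$ given $\cF_t$ is
\begin{equation}\label{eq:c}
c_i(u)=-\frac{c_H}{\sqrt{2v_i}}\int_0^uw^{-\ep}e^{-w/v_i}dw,
\qquad\text{and}\qquad |c_i(u)|\leqslant Cu^H\min\Big(\frac u{v_i},\frac{v_i}u\Big)^{1/4}.
\end{equation}
Let $P_t$ be one of the three processes $1$, $z_1$ and $z_1z_2-\EE[z_1z_2]$. By Gaussian integration by parts, $\EE^t[P_{t+u}\,g(x+B_{t,t+u})]$ equals, respectively,
\begin{equation}\label{eq:ibp}
\begin{gathered}
g_u,\qquad\qquad e^{-u/v_1}P_t\,g_u+c_1g_u',\\
e^{-u/v_1-u/v_2}P_t\,g_u+\big(c_1e^{-u/v_2}z_2+c_2e^{-u/v_1}z_1\big)g_u'+c_1c_2\,g_u'' .
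\end{gathered}
\end{equation}
Here $c_i=c_i(u)$, and $g_u$ and its derivatives are evaluated at $x+m_t(u)$. Let $\cU_t(x)$ be the integral of the relevant expression in \eqref{eq:ibp} against $e^{-u/h}du$. For $P=1$ this is $U^h_t(x)$.

\begin{lemma}\label{lem:tanaka}
For every $y\in\R$ and $h>0$, the following process, stopped at $\zeta$, is a martingale:
\[
e^{-t/h}\cU_t(X_t-y)-\cU_0(x_0-y)+\int_0^te^{-r/h}\big[P_r\,g(X_r-y)\,dr-\partial_x\cU_r(X_r-y)\,dK_r\big].
\]
\end{lemma}

\begin{proof}
First let $g$ be any smooth compactly supported function. Fix $r>0$ and put $F^r_t(k)=\EE^t[P_r\,g(x_0-y+k+B_r)]$ for $t\leqslant r$. For $s<t\leqslant r$,
\[
F^r_t(K_t)-F^r_s(K_s)=\big[F^r_t(K_s)-F^r_s(K_s)\big]+\int_s^t\partial_kF^r_t(K_w)\,dK_w .
\]
The bracket has zero mean given $\cF_s$. The function $\partial_kF^r$ is continuous in $(t,k)$ and is dominated by the integrable variable $C\sup_t\EE^t|P_r|$. Also, $V$ is bounded. Summing over a partition and refining it, we see that
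\[
F^r_{t\wedge r}(K_{t\wedge r})-\int_0^{t\wedge r}\partial_kF^r_w(K_w)\,dK_w
\]
is a martingale. Stop it at $\zeta$ and integrate against $e^{-r/h}dr$. This gives the claim when $\eta>0$.

If $\eta=0$, use $g=\varrho_{\eta'}$ and let $\eta'\downarrow0$ with $n$ fixed. Before $\zeta$, the processes $z_1,z_2$ are bounded. The integrands defining $\cU$ and $\partial_x\cU$ are then bounded by a constant times $e^{-u/h}(u^{-H}+u^{-2H})$, which is integrable since $H<1/2$. Hence $\cU$ and $\partial_x\cU$ converge boundedly. The $dr$ integral converges almost surely, by continuity of the local time. It is also bounded in $L^2$. Indeed, the case $P=1$ bounds $\EE^s\int_{s\wedge\zeta}^\zeta\varrho_{\eta'}(X_r-y)dr$ by a constant independent of $s$ and $\eta'$, and Khasminskii's lemma applies. So the martingale property passes to the limit.
\end{proof}

\section{\emph{A priori} estimates}\label{sec:apriori}

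The next proposition bounds the local times. It also shows that the memory has its typical size at the times when $X$ visits a given level.

\begin{proposition}\label{prop:apriori}
There is a constant $C$ such that, for all large $n$ and all $y\in\R$, $s\geqslant0$, $r\in(0,1]$ and $v>0$,
\begin{equation}\label{eq:apriori}
\EE^sA^y_{s,s+r}\leqslant Cr^{1-H},\qquad \EE\int_0^\infty e^{|z_t(v)|}\,dA^y_t\leqslant C\omega(v).
\end{equation}
\end{proposition}

The proof is an induction on scales. For $\Lambda\geqslant1$ and $h\in(0,1]$, consider the property
\[
\mathbf H(\Lambda,h):\qquad \EE^sA^y_{s,s+r}\leqslant\Lambda\,r/\ell(r)\quad\text{for all }y\in\R,\ s\geqslant0,\ 0<r\leqslant h.
\]
The function $r/\ell(r)$ is increasing and at most $r^{1-H}$, with equality for $r\geqslant u_*$. In this section, the constants do not depend on $\Lambda$ until $\Lambda$ has been fixed.

Under $\mathbf H(\Lambda,h)$, Khasminskii's lemma gives, for $r\leqslant h$,
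\begin{equation}\label{eq:khas}
\EE^s\big[(A^y_{s,s+r})^k\big]+\EE^s\big[V_{s,s+r}^k\big]\leqslant k!\,\big(C\Lambda r/\ell(r)\big)^k .
\end{equation}
The process $u\mapsto B_{s,s+u}-m_s(u)$ is independent of $\cF_s$. Its supremum over $[0,r]$ has Gaussian tails at scale $r^H$, uniformly in $n$. Together with \eqref{eq:mbound}, \eqref{eq:khas} and $r/\ell(r)\leqslant C\ell(r)$, this yields
\begin{equation}\label{eq:osc}
\EE^s\exp\Big(\frac{\osc(X;s,s+r)+\eta}{C\Lambda\,\omega(r)\ell(r)}\Big)\leqslant C\qquad\text{on }\{s<\zeta\},\text{ for }r\leqslant h.
\end{equation}
For $t\geqslant s$, let $z^s_t(v)=z_t(v)-e^{-(t-s)/v}z_s(v)$.

\begin{lemma}\label{lem:palm}
Assume $\mathbf H(\Lambda,h)$. For all $y$, $s$ and $v$,
\[
\EE^s\int_s^{s+h}e^{|z^s_t(v)|}\,dA^y_t\leqslant C\Lambda^3\omega(v)\,h^{1-H}.
\]
\end{lemma}

\begin{proof}
Put $\xi_t(r)=r^{-1/2}|W_t-W_{(t-r)\vee s}|$. As in \eqref{eq:z},
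\[
|z^s_t(v)|\leqslant\int_0^\infty\xi_t(vw)\sqrt{w/2}\,e^{-w}dw,
\]
and the measure on the right has mass less than one. By Jensen's inequality and $\omega(vw)\leqslant\omega(v)\omega(w)$, it suffices to prove the bound with $\xi_t(r)$ and $\omega(r)$ in place of $|z^s_t(v)|$ and $\omega(v)$.

Let $O_t=r^{-1/2}\osc(W;t,t+2r)$. It is independent of $\cF_t$ and has Gaussian tails. The times $t\leqslant s+2r$ contribute at most $\EE^s[e^{O_s}A^y_{s,s+h}]\leqslant C\Lambda h^{1-H}$. We may therefore assume $2r<h$. Since $\xi_t(r)\leqslant O_{t'}$ for $t'\in[t-2r,t-r]$,
\[
\int_{s+2r}^{s+h}e^{\xi_t(r)}dA^y_t\leqslant\frac1r\int_s^{s+h}e^{O_t}A^y_{t,t+2r}\,dt .
\]
The increment $A^y_{t,t+2r}$ vanishes unless $t<\zeta$ and $\osc(X;t,t+2r)+\eta\geqslant|X_t-y|$. By H\"older's inequality, \eqref{eq:khas} and \eqref{eq:osc},
\[
\EE^t\big[e^{O_t}A^y_{t,t+2r}\big]\leqslant C\Lambda\frac r{\ell(r)}\,e^{-|X_t-y|/D}\,\mathbf 1_{t<\zeta},\qquad D=C\Lambda\,\omega(r)\ell(r)\geqslant\eta.
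\]
Finally, by the definition of $A$,
\[
\EE^s\int_s^{s+h}e^{-|X_t-y|/D}\mathbf 1_{t<\zeta}\,dt\leqslant C\int_\R e^{-|y'-y|/D}\,\EE^sA^{y'}_{s,s+h}\,dy'\leqslant CD\Lambda h^{1-H}.
\]
The last three displays give the result.
\end{proof}

Large atoms need a separate argument. The point is that an atom can only push the solution by as much as the noise brings it back.

\begin{lemma}\label{lem:bigatom}
For each $\Lambda\geqslant1$ there is $d=d(\Lambda,b)>0$ with the following property. If $\eta\leqslant d$, $h\geqslant u_*$ and $\mathbf H(\Lambda,h)$ holds, then
\[
h^{-H}\,\EE^sV_{s,s+h}\leqslant C\big(1+|\ep|^{1/4}\Lambda+\Lambda^2h^{1/4}/d\big).
\]
\end{lemma}

\begin{proof}
We work on $\{s<\zeta\}$. If $\omega(h)>|\ep|^{-1/4}$, the left side is at most $C\Lambda h^{2\ep}\leqslant C\Lambda|\ep|^{1/4}$, by Lemma~\ref{lem:kernel}(a). So assume $\omega(h)\leqslant|\ep|^{-1/4}$. Then \eqref{eq:mbound} gives $\EE^s\osc(B;s,s+h)\leqslant Ch^H$.

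Call an atom of $b$ large if its modulus exceeds $1/\Lambda$. There are finitely many of them. Let $b'$ be $|b|$ with the large atoms removed. Choose $d$ such that every closed interval of length $4d$ contains at most one large atom and has $b'$-mass at most $2/\Lambda$. Let
\[
I=[X_s-2d,X_s+2d],\qquad V'=\int_IA^y_{s,s+h}\,b'(dy).
\]
Then $\EE^sV'\leqslant2h^{1-H}\leqslant Ch^H$.

On the event $\mathcal E=\{\osc(X;s,s+h)\leqslant d\}$, only levels in $I$ contribute to $V_{s,s+h}$. Suppose that $I$ contains a large atom $y$ with $A^y_{s,s+h}>0$. Apply \eqref{eq:sol} between the first and the last time in $[s,s+h]$ at which $|X_t-y|\leqslant\eta$. This gives
\[
|b(\{y\})|\,A^y_{s,s+h}\leqslant2\eta+\osc(B;s,s+h)+V'\qquad\text{on }\mathcal E.
\]
As $\eta\leqslant h^H$, we obtain $\EE^s[V_{s,s+h}\mathbf 1_{\mathcal E}]\leqslant Ch^H$. By the Cauchy--Schwarz inequality, \eqref{eq:khas} and \eqref{eq:osc},
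\[
\EE^s[V_{s,s+h}\mathbf 1_{\mathcal E^c}]\leqslant C\Lambda h^{1-H}\cdot\Lambda\,\omega(h)h^H/d\leqslant C\Lambda^2h^{2H}/d,
\]
where we used $h^{2\ep}\omega(h)\leqslant C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Apply Lemma~\ref{lem:tanaka} with $P=1$ and $\tilde g=\varrho$. Since $0\leqslant U^h\leqslant Ch^{1-H}$,
\begin{equation}\label{eq:basic}
\EE^sA^y_{s,s+h}\leqslant Ch^{1-H}+C\,\EE^s\int_s^{s+h}|\partial_xU^h_t(X_t-y)|\,dV_t .
\end{equation}

\emph{Initial step.} There is a constant $C_0$ such that $\mathbf H(C_0,h_1)$ holds for some positive $h_1\geqslant u_*$, which may depend on $n$. If $\eta>0$, take $h_1=u_*$ and use $A^y_{s,s+r}\leqslant\|\varrho\|_\infty r/\eta$. If $\eta=0$, use the crude bound $|\partial_xU^h|\leqslant Ch^{2\ep}/\ep$ in \eqref{eq:basic}, and integrate against $|b|(dy)$. Since $V$ is bounded, the last term can be absorbed when $h$ is small enough. This gives $\EE^sV_{s,s+h}\leqslant Ch^{1-H}$ for such $h$, and \eqref{eq:basic} gives the claim.

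\emph{Induction step.} Assume $\mathbf H(\Lambda,h)$ with $h\geqslant u_*$, and work on $\{s<\zeta\}$. For $R\geqslant1$,
\[
|z_t(v)|\leqslant R+e^{-R}e^{|z^s_t(v)|}+e^{-(t-s)/v}|z_s(v)|.
\]
We insert this in Lemma~\ref{lem:kernel}(d) and then in \eqref{eq:basic}. The constant terms contribute at most $CRh^{2\ep}\,\EE^sV_{s,s+h}$. By Lemma~\ref{lem:palm}, the second term contributes at most $Ce^{-R}\Lambda^3h^{1-H}$. For the third term, \eqref{eq:mbound} and Lemma~\ref{lem:kernel}(a) give
\[
\int e^{-(t-s)/v}|z_s(v)|\,\pi_h(dv)\leqslant C|\ep|^{1/4}\Big(1+\log\frac h{t-s}\Big).
\]
Splitting $(s,s+h]$ dyadically, its contribution is at most $C|\ep|^{1/4}\Lambda h^{1-H}$. With Lemma~\ref{lem:bigatom}, we arrive at
\begin{equation}\label{eq:boot}
h^{H-1}\,\EE^sA^y_{s,s+h}\leqslant C_1\Big[e^{-R}\Lambda^3+R\big(1+|\ep|^{1/4}\Lambda+\Lambda^2h^{1/4}/d\big)\Big].
\end{equation}

Fix $\Lambda\geqslant\max(2C_0,3)$ such that $C_1(1+9\log\Lambda)\leqslant\Lambda/2$, and take $R=3\log\Lambda$. This determines $d$. Next fix $h_0\leqslant1$ with $\Lambda^2h_0^{1/4}\leqslant d$. Finally take $n$ so large that $|\ep|^{1/4}\Lambda\leqslant1$, $\eta\leqslant d$ and $u_*\leqslant h_0$. The right side of \eqref{eq:boot} is then at most $\Lambda/2$ for $h\leqslant h_0$.

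Suppose that $\mathbf H(\Lambda/2,h)$ holds with $h_1\leqslant h<h_0$, and let $h'=2h\wedge h_0$. Cutting intervals in two gives $\mathbf H(\Lambda,h')$. Applying \eqref{eq:boot} at each scale in $(h,h']$ improves this to $\mathbf H(\Lambda/2,h')$. After finitely many steps we reach $\mathbf H(\Lambda/2,h_0)$, hence $\mathbf H(C,1)$. This is the first bound in \eqref{eq:apriori}. The second follows from Lemma~\ref{lem:palm} on the intervals $[k,k+1]$ with $k\leqslant T$, since $|z_t(v)|\leqslant|z_k(v)|+|z^k_t(v)|$ and $\EE e^{|z_k(v)|}\leqslant C$.
\end{proof}

\section{Renormalisation of an atom}\label{sec:atom}

In this section we fix a level, which we take to be $0$ after a translation. Let $a=b(\{0\})$, possibly zero. Define a finite measure $Q$ on $\Omega\times[0,\infty)$ by
\[
Q[F]=\EE\int_0^\infty e^{-t}F_t\,dA^0_t ,
\]
and write $\|\cdot\|_p$ for the norm of $L^p(Q)$. We write $o(1)$ for a process which tends to zero in $L^p(Q)$ for every finite $p$. By Proposition~\ref{prop:apriori} and \eqref{eq:m},
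\begin{equation}\label{eq:Qmom}
Q[1]\leqslant C,\quad Q[e^{|z(v)|}]\leqslant C\omega(v),\quad\|z(v)\|_p\leqslant C_p\,\omega(v),\quad\|m(u)\|_p\leqslant C_p|\ep|\,\omega(u)u^H.
\end{equation}

We first choose the test function. If $\lambda a=0$, let $\gamma\equiv1$ and $s_0=1$. Otherwise let
\[
\gamma(x)=\frac{2\lambda a}{1-e^{-2\lambda a}}\exp\Big(-2\lambda a\int_{-\infty}^x\varrho\Big),\qquad s_0=\lambda a\coth(\lambda a).
\]
In both cases $\tilde g=\gamma\varrho$ is a probability density, and direct integration gives
\begin{equation}\label{eq:cell}
\gamma(x)+\lambda a\int_\R\sgn(x-x')\,\tilde g(x')\,dx'=s_0\qquad\text{for all }x.
\end{equation}
We use this $\tilde g$ in the potentials. Then $g(X_t)dt=\gamma_t\,dA^0_t$ before $\zeta$, where $\gamma_t=\gamma(X_t/\eta)$, or $\gamma_t=1$ if $\eta=0$.

\begin{proposition}\label{prop:lln}
Let $s_*=a/\Phi_\lambda(a)$ if $a\neq0$, and $s_*=1$ if $a=0$. Then
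\[
\big\|\gamma_t-a\,\partial_xU^1_t(X_t)-s_*\big\|_2\longrightarrow0.
\]
\end{proposition}

The proof, given at the end of the section, relies on two lemmas.

\subsection{Expansion across scales}

\begin{lemma}\label{lem:expand}
Let $h=h_n\in(0,1]$ with $h/u_*\to\infty$. Then
\[
\gamma_t-a\,\partial_xU^h_t(X_t)=s_0+a\int_{\lambda_n}^{h^{2\ep}}z_t\big(\theta^{1/(2\ep)}\big)\,d\theta+o(1).
\]
\end{lemma}

\begin{proof}
Under $Q$ we have $|X_t|\leqslant\eta$. For $|x|\leqslant\eta$, Taylor's formula gives
\[
\partial_xU^h_t(x)=\int_0^\infty e^{-u/h}\Big[g_u'(x)+g_u''(x)\,m_t(u)+O\big(\ell(u)^{-4}m_t(u)^2\big)\Big]du=:T_0+T_1+T_2 .
\]

\emph{The term $T_0$.} It vanishes if $\eta=0$. Otherwise, substituting $u=u_*w$,
\[
T_0=\lambda_n\int_0^\infty e^{-wu_*/h}\,(p_{\sigma^2(w)}*\tilde g)'(x/\eta)\,dw .
\]
By Lemma~\ref{lem:kernel}(b), the integrand is bounded by $C(1\vee w)^{-3H}$. Also $\int_0^\infty p_w'(x)\,dw=-\sgn(x)$. Dominated convergence and \eqref{eq:cell} show that $\gamma(x/\eta)-aT_0\to s_0$, uniformly in $|x|\leqslant\eta$.

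\emph{The term $T_1$.} By \eqref{eq:m}, $T_1=\int_0^\infty k(v,x)\,z_t(v)\,2\ep v^{2\ep}\,dv/v$, where
\[
k(v,x)=\frac{c_H}{\sqrt2\,\Gamma(1+\ep)}\int_0^\infty e^{-wv/h}\,v^{3H}g''_{vw}(x)\,(1-e^{-w})\,dw .
\]
Lemma~\ref{lem:kernel}(c) gives $|k|\leqslant C\chi_h$. If $\ep\to0$ and $v/u_*\to\infty$, then $v^{3H}g_{vw}''(x)\to p_w''(0)$ uniformly in $|x|\leqslant\eta$, and this quantity is bounded by $Cw^{-3H}$. Moreover,
\begin{equation}\label{eq:sqrt2}
\int_0^\infty p_w''(0)(1-e^{-w})\,dw=-\frac1{\sqrt{2\pi}}\int_0^\infty w^{-3/2}(1-e^{-w})\,dw=-\sqrt2 .
\end{equation}
Hence the supremum of $|k+1|$ over $v\in[Mu_*,h/M]$ and $|x|\leqslant\eta$ tends to zero when $n\to\infty$ and then $M\to\infty$. By Lemma~\ref{lem:kernel}(a), the measure $\omega\,d\pi_h$ has bounded mass, and its mass outside $[Mu_*,h/M]$ is at most $C_M|\ep|$. With \eqref{eq:Qmom}, we conclude that
\[
T_1=-\int_{u_*}^hz_t(v)\,2\ep v^{2\ep}\frac{dv}v+o(1).
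\]
The substitution $\theta=v^{2\ep}$ gives the integral in the statement.

\emph{The term $T_2$.} We have $e^{-u}\ell(u)^{-4}u^{2H+1}\leqslant Cu^{2\ep}\chi_1(u)$. So \eqref{eq:Qmom} gives $\|T_2\|_p\leqslant C_p|\ep|\int\omega^2d\pi_1\to0$.
\end{proof}

If $a=0$ or $\lambda=1$, then $s_0=s_*$, and Lemma~\ref{lem:expand} with $h=1$ already proves Proposition~\ref{prop:lln}. In the rest of the section, we assume $a\neq0$ and $\lambda\neq1$. For $\alpha\in(0,1]$, set
\[
\theta_\alpha=\lambda+(1-\lambda)\alpha,\qquad v_\alpha=\theta_\alpha^{1/(2\ep)},\qquad Z_\alpha=z_t(v_\alpha),\qquad S_\alpha=s_0+a(1-\lambda)\int_0^\alpha Z_\xi\,d\xi .
\]
For large $n$, $\ep$ has the sign of $1-\lambda$. Therefore, for fixed $0<\alpha<\alpha'<1$, there is $c>0$ such that
\begin{equation}\label{eq:sep}
v_\alpha/u_*\to\infty,\qquad v_\alpha/v_{\alpha'}\to0,\qquad v_{\alpha'}\leqslant e^{-c/|\ep|}.
\end{equation}
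The weight $\omega(v_\alpha)=1+\frac12|\log\theta_\alpha|$ does not depend on $n$ and is integrable on $(0,1)$. Thus $\|S_\alpha\|_p\leqslant C_p$, and Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:expand}
\gamma_t-a\,\partial_xU^h_t(X_t)=S_\alpha+o(1)\qquad\text{whenever }h\leqslant1\text{ and }h/v_\alpha\to1.
\end{equation}

\subsection{Two moment identities}

\begin{lemma}\label{lem:moments}
For fixed $0<\alpha<\alpha'<1$,
\[
Q\big[Z_\alpha S_\alpha-a\theta_\alpha\big]\to0\qquad\text{and}\qquad Q\big[Z_{\alpha'}(Z_\alpha S_\alpha-a\theta_\alpha)\big]\to0 .
\]
\end{lemma}

\begin{proof}
In this proof, $v_1$ and $v_2$ stand for $v_\alpha$ and $v_{\alpha'}$, and constants may depend on $\alpha$ and $\alpha'$. Apply Lemma~\ref{lem:tanaka} with $h=1$, $y=0$, and $P=z_1$ or $P=z_1z_2-\EE[z_1z_2]$. Taking expectations,
\begin{equation}\label{eq:balance}
\begin{aligned}
Q\big[\gamma_tP_t-a\,\partial_x\cU_t(X_t)\big]&=\EE\big[\cU_0(x_0)-e^{-\zeta}\cU_\zeta(X_\zeta)\big]\\
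&\quad+\int_{y\neq0}\EE\Big[\int_0^\infty e^{-t}\partial_x\cU_t(X_t)\,dA^y_t\Big]b(dy).
\end{aligned}
\end{equation}
By \eqref{eq:ibp}, in the two cases respectively,
\begin{equation}\label{eq:split}
\partial_x\cU=P\,\partial_xU^{h}+I,\qquad\partial_x\cU=P\,\partial_xU^{h'}+z_2I'+z_1J+J'.
\end{equation}
Here $1/h=1+1/v_1$, $1/h'=1+1/v_1+1/v_2$, and
\begin{align*}
I&=\int_0^\infty e^{-u}c_1g_u''\,du,& I'&=\int_0^\infty e^{-u-u/v_2}c_1g_u''\,du,\\
J&=\int_0^\infty e^{-u-u/v_1}c_2g_u''\,du,& J'&=\int_0^\infty e^{-u}c_1c_2g_u'''\,du,
\end{align*}
with the derivatives of $g_u$ evaluated at $x+m_t(u)$. Substitute $u=v_1w$, and use \eqref{eq:c}, $|g_u^{(k)}|\leqslant Cu^{-(k+1)H}$ and $v_1^{2\ep}=\theta_\alpha$. This gives, uniformly in $x$,
\begin{equation}\label{eq:IJ}
|I|+|I'|\leqslant C,\qquad|J|+|J'|\leqslant C(v_1/v_2)^{1/8}\to0 .
\end{equation}

\emph{The right side of \eqref{eq:balance} tends to zero.} Before $\zeta$, we have $|z_i|\leqslant C/|\ep|$. Each term of $\cU$ contains a factor $e^{-u/v_1}$ or $c_1(u)$. Hence
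\[
|\cU_t|\leqslant C\ep^{-2}\int_0^\infty e^{-u}(v_1/u)^{1/4}u^{-H}du\leqslant C\ep^{-2}v_1^{1/4},
\]
which tends to zero by \eqref{eq:sep}. For fixed $y\neq0$ and large $n$, Lemma~\ref{lem:kernel}(e) gives in the same way $|\partial_x\cU_t(X_t)|\leqslant C_y\,\ep^{-2}v_1^{1/4}$ on the support of $dA^y$. Furthermore, by \eqref{eq:split}, \eqref{eq:IJ} and Lemma~\ref{lem:kernel}(d),
\[
|\partial_x\cU|\leqslant C(1+|z_1|)(1+|z_2|)\Big(1+\int|z_t(v)|\,\pi_1(dv)\Big).
\]
By Proposition~\ref{prop:apriori} and the H\"older and Minkowski inequalities, the expected integral of this bound against $dA^y$ is bounded uniformly in $n$ and $y$. Dominated convergence in $y$ applies.

\emph{The left side of \eqref{eq:balance}.} Fix $w>0$. By \eqref{eq:c}, \eqref{eq:mbound} and \eqref{eq:sep},
\[
v_1^{-H}c_1(v_1w)\to-\frac{1-e^{-w}}{\sqrt2},\qquad v_1^{3H}g''_{v_1w}\big(x+m_t(v_1w)\big)\to p_w''(0),
\]
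uniformly in $|x|\leqslant\eta$ and $t\leqslant\zeta$. With the domination used for \eqref{eq:IJ} and with \eqref{eq:sqrt2}, both $I$ and $I'$ converge to $\theta_\alpha$, uniformly on this set. Also $\EE[z_1z_2]=\sqrt{v_1v_2}/(2v_1+2v_2)\to0$, and \eqref{eq:expand} applies to both $h$ and $h'$. Consequently,
\[
\gamma_tP_t-a\,\partial_x\cU_t(X_t)=
\begin{cases}
Z_\alpha S_\alpha-a\theta_\alpha+o(1)&\text{in the first case},\\
Z_{\alpha'}(Z_\alpha S_\alpha-a\theta_\alpha)+o(1)&\text{in the second case}.
\end{cases}
\]
This proves both assertions.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lln}}

In accordance with \eqref{eq:conserved}, set
\[
s_\alpha=\big(s_0^2+a^2(\theta_\alpha^2-\lambda^2)\big)^{1/2},\qquad\Delta_\alpha=S_\alpha-s_\alpha .
\]
We have $s_0^2-a^2\lambda^2=(\lambda a/\sinh(\lambda a))^2$, read as $1$ if $\lambda=0$. So $s_\alpha$ is bounded away from zero, and $s_1=s_*$. By \eqref{eq:expand} with $h=\alpha=1$, it suffices to prove that $\|\Delta_1\|_2\to0$.

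The function $\Delta$ is absolutely continuous in the scale variable, $\Delta_0=0$, and
\begin{equation}\label{eq:Delta}
\Delta'_\xi=a(1-\lambda)\Big(Z_\xi-\frac{a\theta_\xi}{s_\xi}\Big)=\frac{a(1-\lambda)}{s_\xi}\Big[(Z_\xi S_\xi-a\theta_\xi)-Z_\xi\Delta_\xi\Big].
\end{equation}
We start from
\[
\Delta_\alpha^2=2\int_{0<\xi<\xi'<\alpha}\Delta'_\xi\,\Delta'_{\xi'}\,d\xi\,d\xi' .
\]
Use the first expression in \eqref{eq:Delta} for $\Delta'_{\xi'}$ and the second for $\Delta'_\xi$. By Lemma~\ref{lem:moments}, $Q[(Z_\xi S_\xi-a\theta_\xi)\Delta'_{\xi'}]\to0$ for each $\xi<\xi'$. This quantity is bounded by $C\omega(v_\xi)\omega(v_{\xi'})$, so its integral also tends to zero. Therefore, for some $\iota_n\to0$,
\[
\|\Delta_\alpha\|_2^2\leqslant\iota_n+C\int_0^\alpha\|Z_\xi\Delta_\xi\|_2\,\|\Delta_\alpha-\Delta_\xi\|_2\,d\xi .
\]
For every $R\geqslant1$, the exponential moment in \eqref{eq:Qmom} gives
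\[
\|Z_\xi\Delta_\xi\|_2\leqslant R\|\Delta_\xi\|_2+\|Z_\xi\mathbf 1_{|Z_\xi|>R}\|_4\,\|\Delta_\xi\|_4\leqslant R\|\Delta_\xi\|_2+C\omega(v_\xi)e^{-R/8}.
\]
Let $D(\alpha)=\sup_{\xi\leqslant\alpha}\limsup_n\|\Delta_\xi\|_2$, which is bounded and nondecreasing. By the reverse Fatou lemma, the last two displays bound $D(\alpha)^2$ by $C_2D(\alpha)\big(R\int_0^\alpha D+e^{-R/8}\big)$, with $C_2$ independent of $\alpha$ and $R$. Hence
\[
D(\alpha)\leqslant C_2R\int_0^\alpha D(\xi)\,d\xi+C_2e^{-R/8}.
\]
If $D(\alpha_0)=0$, Gr\"onwall's lemma gives $D(\alpha)\leqslant C_2\exp(-R/8+C_2R(\alpha-\alpha_0))$ for $\alpha\geqslant\alpha_0$. Letting $R\to\infty$, we get $D(\alpha)=0$ for $\alpha-\alpha_0<1/(8C_2)$. Starting from $\alpha_0=0$, finitely many steps give $D(1)=0$. \qed

\section{Tightness and identification of the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:apriori} and Khasminskii's lemma, the increments of $A^{n,y}$ and $V^n$ over an interval of length $r\leqslant1$ have $L^k(\PP)$ norm at most $C_kr^{1/4}$, for every $k$. So $(W,X^n,K^n,V^n)$ is tight. Pass to a subsequence along which it converges in law to $(W,X,K,V)$. Then $X=x_0+W+K$, and the variation of $K$ is bounded by $V$, which has moments of all orders. Since $B^n-W\to0$, by Le Gall's theorem it suffices to show that $X$ solves \eqref{eq:LG} with $\nu=\nu_\lambda$.

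Let $s_*(y)$ be the constant of Proposition~\ref{prop:lln} at the level $y$, so that $b(dy)=s_*(y)\,\nu_\lambda(dy)$.

\emph{Step 1: the limit of $A^{n,y}$.} Fix $y$, and let $(W,X,K,V,A)$ be any limit point in law of $(W,X^n,K^n,V^n,A^{n,y})$. Independence of increments from the past is preserved in the limit. So $W$ is a Brownian motion for the filtration generated by these five processes, and $X$ is a semimartingale. We claim that $s_*(y)A=L^y(X)$.

Let $M^n$ be the martingale of Lemma~\ref{lem:tanaka} with $P=1$, $h=1$ and the test function of Section~\ref{sec:atom} at the level $y$. Put
\[
G(x)=\int_0^\infty e^{-u}p_u(x)\,du=\frac{e^{-\sqrt2|x|}}{\sqrt2},\qquad G'(0):=0 .
\]
We examine the terms of $M^n_t$.
\begin{enumerate}
\item[(i)] By \eqref{eq:mbound} and dominated convergence, $U^1_r(x)\to G(x)$ uniformly in $x\in\R$ and $r\leqslant\zeta$.
\item[(ii)] By Proposition~\ref{prop:lln}, the terms integrated against $dA^{n,y}$ add up to $s_*(y)\int_0^te^{-r}dA^{n,y}_r$, with an error tending to zero in $L^1(\PP)$.
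\item[(iii)] For fixed $y'\neq y$, \eqref{eq:mbound} and Lemma~\ref{lem:kernel}(e) show that $\partial_xU^1_r(X^n_r-y)\to G'(y'-y)$ uniformly on the support of $dA^{n,y'}$. Moreover $\EE\int|\partial_xU^1_r|\,dA^{n,y'}_r\leqslant C$, by Lemma~\ref{lem:kernel}(d) and Proposition~\ref{prop:apriori}.
\end{enumerate}
Choose continuous functions $f_k$, vanishing near $0$, such that $|f_k|\leqslant1$ and $f_k\to G'$ pointwise. Define
\[
N^{n,k}_t=e^{-t}G(X^n_t-y)-G(x_0-y)+s_*(y)\int_0^te^{-r}dA^{n,y}_r-\int_0^te^{-r}f_k(X^n_r-y)\,dK^n_r .
\]
By (i)--(iii), $\PP(\zeta<T)\to0$ and dominated convergence in $y'$,
\[
\limsup_n\EE|M^n_t-N^{n,k}_t|\leqslant C\int|G'-f_k|(y'-y)\,|b|(dy'),
\]
and the right side tends to zero as $k\to\infty$. For fixed $k$, the variables $N^{n,k}_t$ are bounded in $L^2(\PP)$. They converge in law, jointly with the five processes, because $f_k$ is continuous and $V^n$ controls the variation of $K^n$. Test the increments of $M^n$ against bounded continuous functions of the past, and let $n\to\infty$ and then $k\to\infty$. We find that
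\[
e^{-t}G(X_t-y)+s_*(y)\int_0^te^{-r}dA_r-\int_0^te^{-r}G'(X_r-y)\,dK_r
\]
is a martingale. Since $\frac12G''=G-\delta_0$, the symmetric It\^o--Tanaka formula shows that the same holds with $L^y(X)$ in place of $s_*(y)A$. The difference is a continuous martingale of finite variation, so it vanishes. This proves the claim. Hence, along the original subsequence and for every $y$,
\begin{equation}\label{eq:Alimit}
\big(X^n,s_*(y)A^{n,y}\big)\longrightarrow\big(X,L^y(X)\big)\quad\text{in law}.
\end{equation}

\emph{Step 2: integration over the levels.} For $\kappa>0$, let $\Theta^{\kappa,y}(X)=\int_0^tp_\kappa(X_r-y)\,dr$, which is a bounded continuous function of the path. We have
\[
\EE\Big|K^n_t-\int\Theta^{\kappa,y}(X^n)\,\nu_\lambda(dy)\Big|\leqslant\int\EE\big|s_*(y)A^{n,y}_t-\Theta^{\kappa,y}(X^n)\big|\,|\nu_\lambda|(dy).
\]
By \eqref{eq:Alimit} and the uniform moment bounds, we can let $n\to\infty$ on both sides. With the triangle inequality, this gives
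\[
\EE\Big|K_t-\int L^y_t(X)\,\nu_\lambda(dy)\Big|\leqslant2\int\EE\big|L^y_t(X)-\Theta^{\kappa,y}(X)\big|\,|\nu_\lambda|(dy).
\]
As $\kappa\to0$, $\Theta^{\kappa,y}(X)=(p_\kappa*L^{\cdot}_t)(y)$ converges almost surely to the symmetric local time $L^y_t(X)$. Also $\sup_y\EE[L^y_t(X)^2]<\infty$, by \eqref{eq:Alimit} and Fatou's lemma. So the right side tends to zero, and $X$ solves \eqref{eq:LG}.
\end{proof}

Corollary~\ref{cor:main} is the case $\eta_n=0$. Its last formula holds because a skew Brownian motion with parameter $\beta$, started at $0$, satisfies $\PP(X_t>0)=(1+\beta)/2$ and $\PP(X_t=0)=0$.

\section{The reflecting regime}\label{sec:reflect}

When $\lambda_n\to\infty$ slowly, a union bound does not exclude microscopic crossings of the barrier. We show that no such crossing develops into a macroscopic excursion.

\begin{proof}[Proof of Theorem~\ref{thm:reflect}]
For large $n$, we have $H=H_n>1/2$ and $\eta>0$. We solve the equation on $[0,\infty)$, without any stopping. The process $K^n$ is nondecreasing and grows only when $|X^n|\leqslant\eta$. Considering the first and last such times in $[s,t]$ gives
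\begin{equation}\label{eq:Kosc}
K^n_{s,t}\leqslant2\eta+\osc(B^n;s,t).
\end{equation}
So $(X^n,B^n)$ is tight. In any limit point, $K$ is nondecreasing and grows only on $\{X=0\}$. Assume for the moment that, for every $d>0$,
\begin{equation}\label{eq:nocross}
\PP\big(X^n_s>d\text{ and }X^n_t<-d\text{ for some }s<t\leqslant T\big)\longrightarrow0 .
\end{equation}
Then the limit $X$ never passes from a positive to a negative value. We have $K=0$ up to $\tau$. Moreover $X\geqslant x_0+B$, and $x_0+B$ takes positive values immediately after $\tau$, since $\sup_{[0,t]}B$ has no atoms for $t>0$. Hence $X\geqslant0$ after $\tau$, and Skorokhod's lemma identifies $X$. It remains to prove \eqref{eq:nocross}.

\emph{Step 1: structure of a crossing.} Let $u_*=\eta^{1/H}$, $Y_t=X^n_{u_*t}/\eta$ and $N=\lceil T/u_*\rceil$. From now on, $B$ and $K$ denote the rescaled noise and drift. Then $B$ is an fBm, $dK_t=\lambda_na\varrho(Y_t)dt$, and \eqref{eq:Kosc} holds with $\eta=1$. Also $N^{2H-1}\leqslant C\lambda_n$. Choose an interval $[y_1,y_2]\subset[-1,1]$, with $y_1<y_2$, on which $\varrho\geqslant c_0>0$.

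On the event in \eqref{eq:nocross}, let $\sigma$ be the last time before $t/u_*$ at which $Y=y_2$. By tightness, we can fix $\kappa>0$ so that $t/u_*-\sigma\geqslant\kappa N+2$ for large $n$, outside an event of arbitrarily small probability. Since $Y\leqslant y_2$ on $[\sigma,t/u_*]$, we have $B\leqslant B_\sigma$ there.

Let $k=\lfloor\sigma\rfloor$, and let $O_k$ be the $1/3$-H\"older seminorm of $B$ on $[k,k+2]$. Let $r$ be the minimum of $1$ and the time needed to reach $y_1$ after $\sigma$. Then
\[
-B_{\sigma,\sigma+r}\geqslant\lambda_nac_0\,r+(y_2-y_1)\mathbf 1_{r<1}.
\]
This forces $j:=\lceil O_k\rceil\geqslant c\lambda_n^{1/3}$. By \eqref{eq:Kosc}, $|Y_k|\leqslant5j$. Thus, for some integers $0\leqslant k\leqslant N$ and $j\geqslant c\lambda_n^{1/3}$, the three events
\[
E^1_{k,j}=\{|Y_k|\leqslant5j\},\qquad E^2_{k,j}=\{O_k>j-1\},\qquad E^3_{k,j}=\Big\{\sup_{r\leqslant\kappa N}B_{k+2,k+2+r}\leqslant2j\Big\}
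\]
all occur. By Gaussian concentration, $\PP(E^2_{k,j})\leqslant Ce^{-cj^2}$. If $H_\infty>1/2$, then $N\leqslant C\lambda_n^C$, and a union bound ends the proof. So let $H_\infty=1/2$. The same union bound disposes of $j>N^{1/4}$, and we assume $j\leqslant N^{1/4}$.

\emph{Step 2: time spent near the barrier.} Put $\rho=\pi(H-1/2)$, which tends to zero. Let $E'_{k,j}$ be the event that, on $[k,k+j^2]$, the process $B-B_k$ takes both values $\pm7j$ and has $1/3$-H\"older seminorm at most $C_3j$. By scaling, $\PP(E'_{k,j})\geqslant c$ if $C_3$ is large enough.

On $E^1_{k,j}\cap E'_{k,j}$ we have $K_{k,k+j^2}\geqslant cj^{-3}$. Indeed, suppose $K_{k,k+j^2}<(y_2-y_1)/2$. Then $Y$ must cross $[y_1,y_2]$, and $B$ moves by at least $(y_2-y_1)/2$ during the crossing. The crossing therefore lasts at least $cj^{-3}$, and during it $K$ grows at rate at least $\lambda_nac_0$. By \eqref{eq:Kosc},
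\[
\sum_{k\leqslant N}\EE K_{k,k+j^2}\leqslant j^2\,\EE K_{2N}\leqslant Cj^2N^H .
\]
The lower bound in Lemma~\ref{lem:decouple} now gives
\begin{equation}\label{eq:occupation}
\sum_{k\leqslant N}\PP(E^1_{k,j})^{1/(1-\rho)}\leqslant Cj^5N^H .
\end{equation}

\emph{Step 3: conclusion.} Lemma~\ref{lem:persist} gives $\PP(E^3_{k,j})\leqslant C_\kappa\,jN^{H-1}$. The three events depend on the increments of $B$ over consecutive intervals. Apply the upper bound in Lemma~\ref{lem:decouple} twice, and then Jensen's inequality and \eqref{eq:occupation}. With $q=(1+\rho)^{-2}$, we get
\[
\sum_{k\leqslant N}\PP(E^1_{k,j}\cap E^2_{k,j}\cap E^3_{k,j})\leqslant\sum_{k\leqslant N}\prod_{i=1}^3\PP(E^i_{k,j})^q\leqslant C_\kappa\,j^6e^{-cj^2}N^{1-q(2-\rho)(1-H)}.
\]
The exponent of $N$ is at most $C(2H-1)$. So the right side is at most $C_\kappa j^6e^{-cj^2}\lambda_n^C$. Its sum over $j\geqslant c\lambda_n^{1/3}$ tends to zero, which proves \eqref{eq:nocross}.
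\end{proof}

\appendix

\section{Elementary estimates on kernels}\label{app:kernel}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
(a) On $[u_*,h]$, substitute $\theta=v^{2\ep}$. Then $\pi_h=\frac12|d\theta|$ and $\omega=1+\frac12|\log\theta|$. The variable $\theta$ lies between $\lambda_n$ and $h^{2\ep}$. We have $\lambda_n\leqslant h^{2\ep}\leqslant1$ if $\ep>0$, and $1\leqslant h^{2\ep}\leqslant\lambda_n\leqslant C$ if $\ep<0$. This proves the three bounds on $[u_*,h]$. Outside this interval, write $v=hw$ with $w>1$, or $v=u_*/w$ with $w>1$. The bounds then follow from those at the endpoint and from $w^{2|\ep|}\omega(w)^2\leqslant Cw^{1/8}$. Finally, $r/\ell(r)^2$ equals $r^{2\ep}$ on $[u_*,1]$ and is at most $\lambda_n$ for $r\leqslant u_*$.

(b) If $u^H\geqslant\eta$, put the derivatives on the Gaussian density, and use that $g$ is supported in $[-\eta,\eta]$. For the second bound, also use $p_t'(x)=-xp_t(x)/t$. If $u^H<\eta$, put the derivatives on $g$, and use $|g^{(k)}(x)|\leqslant C\eta^{-k-1}e^{-|x|/\eta}$.

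(c) Since $\ell(u)\geqslant u^H$, the integral is at most $Cv^{1-3H}$. Since $1-e^{-u/v}\leqslant u/v$, it is at most $Cv^{1-3H}(h/v)^{2-3H}$. If $\eta>0$, it is also at most $\int_0^\infty\ell^{-3}\leqslant Cv^{1-3H}(v/u_*)^{3H-1}$. Both exponents $2-3H$ and $3H-1$ exceed $1/4$.

(d) The bound on $U^h$ follows from (b). Next,
\[
|g_u'(x+m_t(u))|\leqslant|g_u'(x)|+C\ell(u)^{-3}|m_t(u)|.
\]
By \eqref{eq:m} and (c), the second term contributes at most $C\int|z_t|\,d\pi_h$. For the first term, the range $u\leqslant u_*$ contributes at most $C\lambda_n\leqslant Ch^{2\ep}$. With $r=|x|+\eta$, the range $u>u_*$ contributes at most
\[
C\int_{u_*}^\infty e^{-u/h}u^{2\ep}\,\frac r{u^H}\,e^{-r/u^H}\frac{du}u\leqslant C\sup_{u>u_*}e^{-u/h}u^{2\ep}\leqslant Ch^{2\ep}.
\]

(e) By \eqref{eq:mbound}, there is $u_d>0$, independent of $n$, such that $|m_t(u)|\leqslant d/2$ for $u\leqslant u_d$. For such $u$, use the exponential factor in (b). For $u>u_d$, use that $\ell(u)$ is bounded below.
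\end{proof}

\section{Properties of fBm}\label{app:fbm}

\begin{lemma}\label{lem:twosided}
Let $B$ be an $\mathbb F$-fBm on $[0,T]$. On an extension of the probability space, there is a two-sided Brownian motion $W$ such that \eqref{eq:mvn} holds on $[0,T]$, and $(W_t)_{t\geqslant0}$ is a Brownian motion for the filtration $\cF_{t\wedge T}\vee\sigma(W_s,\,s\leqslant t)$.
\end{lemma}

\begin{proof}
Sample $W$ from the Wiener measure conditioned on the right side of \eqref{eq:mvn} being equal to $B$ on $[0,T]$. Do this conditionally independently of $\cF_T$ given $B$. Let $t\leqslant T$. Since $B$ is an $\mathbb F$-fBm, $\cF_t$ and $B$ are conditionally independent given $B|_{[0,t]}$. Hence so are $\cF_t$ and $W$. Now $B|_{[0,t]}$ is a function of $W|_{(-\infty,t]}$. It follows that $\cF_{t\wedge T}$ and $W$ are conditionally independent given $W|_{(-\infty,t]}$, for every $t\geqslant0$. This gives the claim.
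\end{proof}

\begin{lemma}\label{lem:decouple}
Suppose that $\rho=\pi|H-1/2|<1$. Let $E$ and $E'$ be events determined by the increments of an fBm before and after a fixed time, respectively. Then
\[
\big(\PP(E)\PP(E')\big)^{1/(1-\rho)}\leqslant\PP(E\cap E')\leqslant\big(\PP(E)\PP(E')\big)^{1/(1+\rho)}.
\]
\end{lemma}

\begin{proof}
These inequalities hold for events generated by two jointly Gaussian linear spaces, provided the correlation between any element of one and any element of the other is at most $\rho$ in modulus. This is the two-function form of Nelson's hypercontractivity \cite{Nel} and of Borell's reverse hypercontractivity \cite{Bor}.

We bound the correlation by the argument of Helson and Szeg\H o \cite{HSz}. Take a two-sided fBm, let the fixed time be $0$, and put $\ep=1/2-H$. Let $f$ and $f'$ be smooth, with compact supports in $(0,\infty)$ and $(-\infty,0)$ respectively. Up to a constant factor, the covariance of $\int f\,dB$ and $\int f'\,dB$ is $\int\hat f\,\overline{\widehat{f'}}\,|\xi|^{2\ep}d\xi$. The product $\hat f\,\overline{\widehat{f'}}$ extends analytically to a half-plane, with rapid decay. So, for the appropriate sign, its integral against $(\pm i\xi)^{2\ep}=|\xi|^{2\ep}e^{\pm i\pi\ep\sgn\xi}$ vanishes. Subtract this integral, and use $|1-e^{\pm i\pi\ep}|\leqslant\rho$ and the Cauchy--Schwarz inequality.
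\end{proof}

The last lemma is the upper bound for Molchan's persistence exponent \cite{Mol}. We need it uniformly in $H$, so we recall a counting argument of the type used in \cite{AGP}.

\begin{lemma}\label{lem:persist}
There is a constant $C$ such that, for all $H\in[1/2,1)$, $M>0$ and $j\geqslant1$,
\[
\PP\Big(\sup_{[0,M]}B\leqslant j\Big)\leqslant CjM^{H-1}.
\]
\end{lemma}

\begin{proof}
By scaling, it suffices to consider $j=1$ and integers $M\geqslant1$. Call $i\in\{0,\dots,M\}$ good if $B_{i,i+k}\leqslant-1$ for $k=1,\dots,M$. Between two good indices, $B$ decreases by at least one. So there are at most $1+\osc(B;0,M)$ good indices. By stationarity, $\PP(0\text{ is good})\leqslant CM^{H-1}$. Increments over disjoint intervals are nonnegatively correlated, so Slepian's inequality gives
\[
\PP(0\text{ is good})\geqslant\PP\big(B_1\leqslant-2,\ B_{1,k}\leqslant1\text{ for }1\leqslant k\leqslant M\big)\geqslant\PP(B_1\leqslant-2)\,\PP\Big(\sup_{[0,M]}B\leqslant1\Big).\qedhere
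\]
\end{proof}

\end{document}
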